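\documentclass{amsart}
\usepackage{amssymb, url, hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\A}{{\mathbf{A}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\sN}{{\mathsf{N}}}
\newcommand{\sB}{{\mathsf{B}}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}
\newcommand{\tbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
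\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}{Example}

\title{On the Hodge filtration of a supercuspidal newform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F80. Secondary: 11F33, 11F70, 11Y16.}

\begin{document}
\maketitle

\section{Introduction}

\subsection{The problem}

Let $f$ be a cuspidal newform of weight $k\ge2$, level $N_f$ and character $\eps_f$, with coefficients in a number field $E$, and let $\rho_{f,\lambda}$ be its $\lambda$-adic Galois representations. Loeffler and Weinstein \cite{LW} showed how to compute the local component $\pi_{f,p}$ at a prime $p\mid N_f$. By Carayol's theorem this describes $\rho_{f,\lambda}$ on a decomposition group at $p$, provided that $\lambda\nmid p$. We treat the remaining primes $\lambda$.

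\begin{problem}\label{prob}
Compute the restriction of $\rho_{f,\lambda}$ to $\Gal(\overline\Q_p/\Q_p)$ when $\lambda\mid p$.
\end{problem}

By a theorem of Saito \cite{Saito}, $\pi_{f,p}$ still gives the Weil--Deligne representation. The missing datum is the Hodge filtration, which is a line in a plane. For principal series the only ambiguity is whether a reducible representation splits. For special representations the line is measured by the $\mathcal L$-invariant, for which there are well-known formulae \cite{GS,CI} and algorithms \cite{ABGT}.

This leaves the supercuspidal case. Here every line is admissible, and distinct lines give non-isomorphic Galois representations \cite{GM}. One must therefore find a point of a $p$-adic projective line about which $\pi_{f,p}$ says nothing. For elliptic curves with tame potentially supersingular reduction, Bisatt, Furio and Lombardo \cite{BFL} recently computed this point from the formal logarithm. We know of no earlier formula for a general newform. We give one in terms of Fourier coefficients, valid for all $k\geq 2$ and all $p$, and deduce a polynomial-time algorithm.

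\subsection{Results}

Fix an embedding $\overline\Q\subset\C_p$ inducing $\lambda$, and let $W$ be the Weil group of $\Q_p$. Let $D_f$ be the $f$-eigenspace in the de Rham cohomology of the modular curve over $\C_p$. It is a plane with a linear action of $W$ (see \S\ref{filtered}), and its Hodge line is spanned by $f$. We write $\bar f$ for the complex conjugate newform.

\begin{defn}
Let $f$ and $g$ be newforms of weights $k\ge l\ge2$, both supercuspidal at $p$. They are \emph{matched with parameter $\alpha$} if there is a nonzero $W$-equivariant pairing
\[ [\ ,\ ]\colon D_f\times D_g\to\C_p, \]
where $W$ acts on the target by the unramified character sending geometric Frobenius to $p^{k-1}/\alpha$.
\end{defn}

The pairing is perfect and unique up to scaling. It exists for some $\alpha$ exactly when $\pi_{g,p}$ is an unramified twist of $\pi_{\bar f,p}$. Taking determinants shows that $\eps_f\eps_g$ is then unramified at $p$, and that $\alpha^2=p^{k-l}(\eps_f\eps_g)(p)$.

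An overconvergent form $h$ of weight $j+2$ and level prime to $p$ is a differential with values in the $j$th symmetric power of the Gauss--Manin bundle. Let $\Res h$ be the collection of its residues on the supersingular annuli, and put
\[ \Res_\alpha h=\Res(U_ph+\alpha h),\qquad \theta=q\frac{d}{dq},\qquad g_d(q)=g(q^d). \]
Recall that $f$ is \emph{$p$-primitive} if no twist lowers the power of $p$ in its level. For Problem~\ref{prob} this is no restriction.

\begin{theorem}\label{formula}
Let $f$ and $g$ be $p$-primitive and matched with parameter $\alpha$, and let $d\geq 1$ be prime to $N_fN_g$. Then $f\cdot\theta^{1-l}g_d$ is overconvergent of weight $k-l+2$ and level prime to $p$, and
\[ \Res_\alpha\bigl(f\cdot\theta^{1-l}g_d\bigr)=[f,g]\cdot R_d. \]
Up to a nonzero constant, $R_d$ is the contracted product of the forms corresponding to $f$ and $g_d$ on the quaternion algebra ramified at $p$ and $\infty$. It is nonzero for some $d$.

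More generally, $\Res_\alpha(x\cdot\theta^{1-l}y_d)=[x,y]\,R_d$ for all $x\in D_f$ and $y\in D_g$, represented by weakly holomorphic forms as in Definition~\ref{reps}.
\end{theorem}

This has the shape of an exceptional zero formula. The left side is a $p$-adic triple product period, $R_d$ carries square roots of complex central values (Cor.~\ref{Lvalues}), and the relative position $[f,g]$ of the two Hodge lines plays the part of the $\mathcal L$-invariant. In particular, $q$-expansions detect isomorphisms of local Galois representations.

\begin{cor}\label{criterion}
Let $f,f'$ be $p$-primitive newforms of weight $k$ with the same supercuspidal component at $p$, and let $g=\overline{f'}$. Their $p$-adic representations are isomorphic on $\Gal(\overline\Q_p/\Q_p)$ if and only if, for every $d$ prime to the levels, the ordinary projection of $f\cdot\theta^{1-k}g_d$ has no component with $U_p$-eigenvalue $1$.
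\end{cor}

Taking for $g$ a suitable form of weight two, we solve the supercuspidal case of Problem~\ref{prob}.

\begin{theorem}\label{algorithm}
Let $f$ be supercuspidal at $p$ and let $\lambda\mid p$. The action of $W$ on $D_f$ and the Hodge line, which together determine $\rho_{f,\lambda}|_{\Gal(\overline\Q_p/\Q_p)}$, can be computed modulo $p^m$ in time polynomial in $N_f$, $k$ and $m$.
\end{theorem}

The idea of the proof is that supercuspidal cohomology classes are determined by their restrictions to the supersingular locus. There they can be multiplied by horizontal sections of the Gauss--Manin bundle, that is, by quaternionic automorphic forms. This operation changes both the weight and the Hecke eigenvalues, yet it is compatible with $W$. It therefore gives explicit isomorphisms between the local Weil representations of globally unrelated newforms. The matrix entries are sums of residues, and the description of types in \cite{LW} reduces these to a single $q$-expansion.

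Several ingredients are due to others. The overconvergence of $\theta^{1-l}g$ and the residue formula for cup products go back to Coleman \cite{Col1,Col2}. Products $f\cdot\theta^{1-l}g$ underlie triple product $p$-adic $L$-functions \cite{DR}, and Lauder \cite{Lauder} has computed with them. The principle that $D_f$ is a multiplicity space in the cohomology of a local tower is central to \cite{DLB,CDN,Pan}. Comparison with a reference form is modelled on the last example of \cite{LW}.

One could instead try to compute the Frobenius of \cite{CI} directly. That requires equations for a semistable model of $X_1(N_f)$, in general over a wildly ramified field. Our method uses such models only for finitely many fixed curves, when $p=2$. We have not implemented the algorithm or tried to optimise its exponent.

\section{Basic Observations}

\subsection{Filtered modules}\label{filtered}

Let $w\in W$ act on $\overline{\mathbf F}_p$ by $a\mapsto a^{p^{\deg w}}$. If $V$ is a de Rham representation over $E_\lambda$, then $w\varphi^{-\deg w}$ acts linearly on $D_{\mathrm{pst}}(V)$, and hence on $D_\dR(V)\otimes_{E_\lambda}\C_p$. We apply this to
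\[ V_f=\rho_{f,\lambda}(1-k)|_{\Gal(\overline\Q_p/\Q_p)} \]
and call the result $D_f$. By \cite{Saito}, $D_f$ corresponds to $\pi_{f,p}$ under a normalisation of the local Langlands correspondence. In the supercuspidal case it is irreducible, and the monodromy operator vanishes.

\begin{lemma}\label{determines}
Let $f,f'$ have the same weight and be supercuspidal at $p$. Then $V_f\isom V_{f'}$ over $\overline\Q_p$ if and only if some $W$-isomorphism $D_f\to D_{f'}$ matches the Hodge lines.
\end{lemma}

\begin{proof}
Over a large enough coefficient field, $(\varphi,N,\Gal)$-modules are equivalent to Weil--Deligne representations \cite[Prop.~4.1]{BS}. By Schur's lemma, a $W$-isomorphism is thus a scalar multiple of one induced by an isomorphism of these modules. Now use the full faithfulness of $D_{\mathrm{pst}}$ into filtered modules.
\end{proof}

The Weil action also exists for analytic spaces, by Hyodo--Kato theory. We use the following consequence of \cite{Bei}, \cite[Thm.~1.3 and its dagger version]{CN} and \cite[Thm.~1.4]{Shao}.

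\begin{theorem}\label{HK}
Let $T$ be a smooth dagger variety over $\Q_p$ with finite-dimensional de Rham cohomology. Then $W$ acts linearly on $H^*_\dR(T)\otimes\C_p$, compatibly with pullbacks and cup products. If $T$ is algebraic, this is the action attached to its \'etale cohomology. If $T$ has a smooth model over a finite extension, it is the action coming from the rigid cohomology of the special fibre.
\end{theorem}

\subsection{Modular curves}

Let $Y_U$ be the modular curve over $\Q$ of level $U\subset\GL_2(\widehat\Z)$. Let $\HH$ be the relative de Rham cohomology of the universal elliptic curve, and put
\[ \HH_k=\Sym^{k-2}\HH,\qquad H_k=\varinjlim_U H^1_\dR(Y_U,\HH_k)\otimes\C_p. \]
Applied to powers of the universal curve, Thm.~\ref{HK} extends to these coefficients. Every class in $H_k$ is represented by a weakly holomorphic form of weight $k$, that is, one with poles only at the cusps.

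For $U$ the group of matrices congruent to $\tbt**01$ modulo $N$, the curve $Y_U$ classifies elliptic curves with an embedding of $\mu_N$. We call its compactification $X_\mu(N)$. By the Eichler--Shimura relation, the $f$-eigenspace in the \'etale cohomology of $X_\mu(N_f)$ is $\rho_{f,\lambda}(1-k)$. So the cuspidal part of $H_k$ is
\[ \bigoplus_f D_f\otimes\pi_{f,p}\otimes\pi_f^p, \]
where $\pi_f^p$ is a representation of $\GL_2(\A^p_\fin)$, and a power of $|\det|$ has been absorbed into $\pi_f$. The cup product $\langle\ ,\ \rangle$, divided by the index of $U$, pairs the summands of $f$ and $\bar f$ perfectly. Geometric Frobenius scales it by $p^{k-1}$, and $\GL_2(\A_\fin)$ scales it by a power of $|\det|$.

\subsection{Types}

Let $G=\GL_2(\Q_p)$, and let $\sN\subset\sB\subset\GL_2(\Z_p)$ be the unipotent and the upper triangular subgroups. Let $e$ be the projector onto those irreducible representations of $\GL_2(\Z_p)$ which have no nonzero $\sN$-fixed vector.

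Let $\pi$ be a primitive supercuspidal representation of conductor $p^r$, and put $n=\lfloor r/2\rfloor$. Let $K$ be $\Q_p^\times\GL_2(\Z_p)$ if $r$ is even, and the normaliser of the Iwahori subgroup if $r$ is odd. Let $K_0$ be its maximal compact subgroup. Let $\tilde v$ be the translate of the new vector by $\tbt{p^n}001$, and let $\tau$ be the span of $\sN\tilde v$.

We use the following facts from \cite[\S3.2]{LW}. The space $\tau$ is $K$-stable, and is the space of invariants of a normal congruence subgroup of $K$ depending only on $r$. It is irreducible under $\sB$, and is the sum of the characters of $\sN$ of conductor exactly $p^n$, each taken once. Moreover
\[ e=1\quad\text{on}\quad \Ind_{K_0}^{\GL_2(\Z_p)}\tau. \]
For odd $r$ this last fact holds because a dimension count identifies the induced representation with the irreducible representation $\pi^{\Gamma(p^{n+1})}$ in Casselman's theorem, quoted there. In particular, $e$ kills no supercuspidal representation.

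\begin{lemma}\label{tensor}
Let $\pi,\pi'$ be primitive supercuspidal representations, with a nonzero pairing that transforms under $G$ by an unramified character $\chi$. Let $t$ be the average of $\tilde v\otimes\tilde v'$ over $\sN$. Then $K$ acts on $t$ by $\chi$, and $\tilde v$ pairs nontrivially with $\tilde v'$.
\end{lemma}

\begin{proof}
The pairing is perfect on $\tau\times\tau'$. By Schur's lemma, $(\tau\otimes\tau')^\sB$ is the line spanned by the tensor dual to the pairing. The group $K$ acts on this line by $\chi$, and the pairing is nonzero on it. The diagonal matrices in $\sB$ fix $\tilde v\otimes\tilde v'$, so $t$ lies on the line. Finally $t\ne0$, since $\tilde v$ and $\tilde v'$ have nonzero components in all the $\sN$-eigenlines.
\end{proof}

\begin{defn}\label{reps}
Let $f$ be $p$-primitive and supercuspidal at $p$, and let $\phi_f\in\pi_f^p$ be a new vector. Lift $D_f\otimes\tau\otimes\phi_f$ linearly to weakly holomorphic forms of the same level away from $p$. We require the lifting to commute with $K$ and the diamond operators, and to send holomorphic classes to cusp forms. This is possible because $K$ is compact modulo its centre, which acts semisimply.

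For $x\in D_f$, let $\tilde x$ be the lift of $x\otimes\tilde v\otimes\phi_f$. Its expansion at $\infty$ has the form $x(q^{1/p^n})$, and we call $x(q)$ the \emph{representative} of $x$.
\end{defn}

The series $x(q)$ is a weakly holomorphic form with the level and character of $f$, and all its exponents are prime to $p$. The Hodge line is represented by the multiples of $f$.

\section{Supersingular residues}

The proof of Thm.~\ref{formula} occupies this section. We put $j=k-l$.

\subsection{The ordinary locus}

Let $U=\Gamma(p^a)U^p$, with $U^p$ small. Let $Z\subset Y_U^{\mathrm{an}}$ be the locus of supersingular reduction. Let $O$ be a small strict neighbourhood of the complement of $Z$ in the compactified curve. Then $O\cap Z$ is a disjoint union of annuli, which we call the \emph{ends}. Sections over $O$ are allowed poles at the cusps.

\begin{lemma}\label{ordinary}
The projector $e$ kills $H^*_\dR(O,\HH_k)$ and $H^*_\dR(O\cap Z,\HH_k)$.
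\end{lemma}

\begin{proof}
Each component $I$ of the ordinary locus has good reduction, an Igusa curve. Some conjugate $\sN_I$ of $\sN$ preserves $I$ and acts trivially on the reduction \cite[Ch.~13]{KM}. The corresponding summand of $H^*_\dR(O,\HH_k)$ is the rigid cohomology of the reduction with its cusps removed, with coefficients pulled back from level prime to $p$. So $\sN_I$ acts trivially on it.

The group $\sN_I$ also preserves each end adjacent to $I$, together with its orientation. There $\HH$ has a horizontal basis pulled back from a residue disc of level prime to $p$. So $\sN_I$ acts trivially on the cohomology of these ends. Both spaces are therefore spanned by vectors fixed by conjugates of $\sN$.
\end{proof}

\begin{cor}\label{primitive}
\begin{enumerate}
\item In the limit over $U$, the restriction map $H_k\to H^1_\dR(Z,\HH_k)$ is an isomorphism on the parts supercuspidal at $p$.
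\item Let $\eta=e\eta$ be a weakly holomorphic form of weight $l$. There is a unique section $\Psi_\eta$ of $\HH_l$ over $O$ with $\nabla\Psi_\eta=\eta$ and no constant term at any cusp. Its image in $\HH_l/\mathrm{Fil}^1$ is $\pm(l-2)!\,\theta^{1-l}\eta$.
\end{enumerate}
\end{cor}

\begin{proof}
By the Mayer--Vietoris sequence, $e$ kills the kernel and cokernel of restriction. This proves (1).

For (2), the lemma gives a primitive $\Psi_\eta=e\Psi_\eta$. It has no constant terms, because the space of constant terms is also spanned by vectors fixed by conjugates of $\sN$. On the Tate curve, $\HH$ has a basis $\omega,\xi$ with $\nabla\omega=\xi\,dq/q$ and $\nabla\xi=0$. Termwise integration forces
\[ \Psi_\eta=\sum_{i=0}^{l-2}(-1)^i\frac{(l-2)!}{(l-2-i)!}\,(\theta^{-1-i}\eta)\,\omega^{l-2-i}\xi^i. \]
This gives the last claim. It also gives uniqueness, as every component of $O$ contains a cusp.
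\end{proof}

\subsection{Multiplication by horizontal sections}\label{mult}

Let $\cS$ be the space of horizontal sections of $\Sym^j\HH$ over $Z$, in the limit over levels prime to $p$. Restriction to an unramified point in each residue disc shows that $W$ acts on $\cS$ through its unramified quotient. Geometric Frobenius acts as the crystalline Frobenius $\Phi$. Let $\cS^\alpha$ be the eigenspace $\Phi=\alpha$.

On $X_\mu(N)$, with $N\ge5$ prime to $p$, summing over the supersingular points gives a perfect pairing $(\ ,\ )$ on horizontal sections. The residues of an overconvergent form $h$ of weight $j+2$ form such a section. We have the standard relations (cf.~\cite{Col2})
\begin{equation}\label{frob}
(\Phi s,\Phi s')=p^j(s,s'),\qquad \Phi^2=p^j\langle p\rangle^{-1},\qquad \Res U_ph=p^j\Phi^{-1}\Res h.
\end{equation}
The last holds because Frobenius sends $h$ to $p^{j+1}h(q^p)$ and acts on residues by $p\Phi$. Suppose that $h$ has character $\eps$, with $\alpha^2=p^j\eps(p)$. By \eqref{frob}, $\Res_\alpha h$ lies in the eigenspace dual to $\cS^\alpha$, and for $s\in\cS^\alpha$ we have
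\begin{equation}\label{resalpha}
(\Res U_ph,s)=\alpha\,(\Res h,s),\qquad (\Res_\alpha h,s)=2\alpha\,(\Res h,s).
\end{equation}

Let $s\in\cS$, and let $\eta$ lie in the supercuspidal part of $H_l$. As we recall in \S\ref{LT}, $G$ acts on $\cS$ through unramified characters, so the class $s\,\eta|_Z\in H^1_\dR(Z,\HH_k)$ is again supercuspidal. By Cor.~\ref{primitive} it extends uniquely to a supercuspidal class $s\cdot\eta\in H_k$.

\begin{prop}\label{product}
\begin{enumerate}
\item The map $(s,\eta)\mapsto s\cdot\eta$ is equivariant for $W$ and for $\GL_2(\A_\fin)$.
\item For weakly holomorphic forms $\omega=e\omega$ and $\eta=e\eta$ of weights $k$ and $l$,
\[ \langle\omega,s\cdot\eta\rangle=\frac{\pm1}{[\GL_2(\widehat\Z):U]}\sum_{\text{\rm ends}}\Res\langle\omega,s\Psi_\eta\rangle. \]
\end{enumerate}
\end{prop}

\begin{proof}
Restriction to $Z$ and cup product on $Z$ are equivariant, by Thm.~\ref{HK} in the case of $W$. This gives (1).

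For (2), consider the \v Cech--de Rham cocycle which is $0$ on $O$, $s\eta$ on $Z$, and $s\Psi_\eta$ on $O\cap Z$. It is fixed by $e$ and has the right restriction to $Z$, so it represents $s\cdot\eta$. Its cup product with $\omega$ is the class of $\langle\omega,s\Psi_\eta\rangle$ in $H^1(\Omega^1)$ of the compactified curve. The trace of that class is the sum of its residues.
\end{proof}

\subsection{The Lubin--Tate tower}\label{LT}

Fix a supersingular elliptic curve over $\overline{\mathbf F}_p$, with endomorphism algebra $B$. Let $\DD$ be its crystalline cohomology tensored with $\C_p$. Let $\cM$ be the Lubin--Tate tower, including the components of all heights $\mathsf h\in\Z$. Uniformisation \cite{RZ} gives
\[ Z=B^\times\backslash\bigl(\cM\times\GL_2(\A^p_\fin)\bigr), \]
and $(\HH,\nabla)$ pulls back to the constant connection with fibre $\DD$.

For a representation $R$ of $B^\times$, let $\cA(R)$ be the space of smooth functions $\phi\colon\GL_2(\A^p_\fin)\to R$ with $\phi(bz)=b\phi(z)$. Then
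\[ H^1_\dR(Z,\HH_k)=\cA\bigl(H^1_\dR(\cM)\otimes\Sym^{k-2}\DD\bigr). \]
Similarly, an element of $\cS$ is a function $s(\mathsf h,z)$ with values in $\Sym^j\DD$. Relative Frobenius is an isogeny of degree $p$, so $(\Phi s)(\mathsf h,z)=s(\mathsf h+1,z)$. Thus $\cS^\alpha$ consists of the sections $\alpha^{\mathsf h}s_0(z)$. The group $G$ shifts $\mathsf h$ by the valuation of the determinant, so it acts on $\alpha^{\mathsf h}$ by an unramified character $\chi_\alpha$. Every unramified character of $G$ equals $\chi_\alpha$ for a unique $\alpha$.

We need non-abelian Lubin--Tate theory in de Rham cohomology. The following statement results from \cite[Thms.~0.4 and 0.6]{CDN} by twisting and Poincar\'e duality.

\begin{theorem}\label{CDN}
If $\pi$ is supercuspidal, then $\Hom_G(\pi,H^1_\dR(\cM))=M_\pi\otimes\sigma_\pi$. Here $M_\pi$ is a plane, and $\sigma_\pi$ is the irreducible smooth representation of $B_p^\times$ attached to the contragredient of $\pi$ by Jacquet--Langlands.
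\end{theorem}

Together with Cor.~\ref{primitive}, this gives
\begin{equation}\label{decomp}
\bigoplus_{\pi_{f,p}\isom\pi}D_f\otimes\pi_f^p=M_\pi\otimes\cA(\sigma_\pi\otimes\Sym^{k-2}\DD).
\end{equation}
By strong multiplicity one, we may regard each $\pi_f^p$ as a space of quaternionic forms and identify $D_f$ with $M_\pi$. Write $\sigma_f$ for $\sigma_\pi$.

Pairing values and integrating over $B^\times\backslash B^\times(\A_\fin)$ puts the spaces $\cA$ containing $\pi_f^p$ and $\pi_{\bar f}^p$ in duality. We denote this pairing by $\int\phi\phi'$. It transforms by the same power of $|\det|$ as the cup product.

Let $\phi_{g,d}$ be the translate of $\phi_g$ by $\tbt{1/d}001$ at the primes dividing $d$. Up to a power of $d$, it corresponds to $g_d$.

\begin{lemma}\label{nonzero}
Suppose that $\pi_{g,p}\otimes\chi_\alpha\isom\pi_{\bar f,p}$. Then $\int\phi_f\cdot s_0\phi_{g,d}\ne0$ for some $d$ prime to $N_fN_g$ and some $s\in\cS^\alpha$.
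\end{lemma}

\begin{proof}
Let $S$ be the set of primes dividing $N_fN_g$. Choose $z,z'$ with $\phi_f(z)\ne0$ and $\phi_g(z')\ne0$. Consider the $b\in B^\times$ such that $bz'$ agrees with $z$ at $S\setminus\{p\}$, modulo the stabiliser of $\phi_g$. For such $b$ we have
\begin{equation}\label{move}
b\,\phi_g(z')=\phi_g(z\gamma)\qquad\text{for some }\gamma\in\GL_2(\A^S_\fin).
\end{equation}
By weak approximation these $b$ are dense in $B_p^\times$. This group acts irreducibly on $\sigma_g\otimes\Sym^{l-2}\DD$, so the vectors \eqref{move} span that space. Hence one of them has a nonzero contraction with $\phi_f(z)$ in $\Sym^j\DD$.

Apply the Cartan decomposition to $\gamma$, and translate $z$ by an integral matrix outside $S$. This shows that the pointwise contraction of $\phi_f$ with some $\phi_{g,d}$ is nonzero. It lies in the space dual to $\cS^\alpha$, which proves the lemma.
\end{proof}

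\begin{theorem}\label{factor}
Let $f$ and $g$ be matched with parameter $\alpha$. Then $\pi_{g,p}\otimes\chi_\alpha\isom\pi_{\bar f,p}$. Let $(\ ,\ )_p$ be the resulting pairing on $\pi_{f,p}\times\pi_{g,p}$. With a suitable scaling of $[\ ,\ ]$, we have for all $s\in\cS^\alpha$
\[ \bigl\langle x\otimes v\otimes\phi,\ s\cdot(y\otimes v'\otimes\phi')\bigr\rangle=[x,y]\,(v,v')_p\int\phi\cdot s_0\phi'. \]
\end{theorem}

\begin{proof}
First let $\alpha$ be any number with $\pi_{g,p}\otimes\chi_\alpha\isom\pi_{\bar f,p}$. Multiplication by $\alpha^{\mathsf h}$ is an automorphism of $H^1_\dR(\cM)$ which carries the $\pi_{g,p}$-isotypic part onto the $\pi_{\bar f,p}$-isotypic part. It therefore identifies the two planes of Thm.~\ref{CDN}, giving an isomorphism $T\colon D_g\to D_{\bar f}$. In terms of \eqref{decomp},
\[ s\cdot(y\otimes v'\otimes\phi')=Ty\otimes v'\otimes s_0\phi'. \]
By Schur's lemma, the cup product is the tensor product of $(\ ,\ )_p$, $\int$, and a perfect pairing on $D_f\times D_{\bar f}$. So the formula holds with $[x,y]=\langle x,Ty\rangle$.

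By Lemma~\ref{nonzero} the integral is not identically zero. Prop.~\ref{product}(1) now gives
\[ [wx,wy]=(p^{k-1}/\alpha)^{-\deg w}[x,y]\qquad(w\in W), \]
so $\alpha$ is a parameter for $f$ and $g$.

The numbers $\alpha$ just considered form a torsor under the unramified self-twists of $\pi_{g,p}$. The parameters form a torsor under the unramified self-twists of $D_g$. These two finite groups have the same order, so every parameter has been obtained.
\end{proof}

\begin{cor}\label{Lvalues}
Let $h$ be a newform of weight $j+2$ with $\pi_h^p\subset\cS^\alpha$ and $\eps_f\eps_g\eps_h=1$. Then $\langle\omega,s\cdot\eta\rangle\neq0$ for some holomorphic $\omega\in\pi_f$, $\eta\in\pi_g$ and some $s\in\pi_h^p$ if and only if all of the following hold:
\begin{enumerate}
\item $[f,g]\ne0$;
\item the central value $L(f\times g\times h,k)$ is nonzero;
\item at each prime other than $p$, the three unitarily normalised local components carry a nonzero invariant trilinear form.
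\end{enumerate}
\end{cor}

\begin{proof}
The integral in Thm.~\ref{factor} is the trilinear period on $B^\times$, formed with nonzero invariant tensors at $p$ and $\infty$. By the theorem of Harris and Kudla \cite{HK}, it is not identically zero exactly when (2) and (3) hold.
\end{proof}

\subsection{Conclusion of the proof of Thm.~\ref{formula}}\label{conclusion}

Let $N\ge5$ be prime to $p$ and divisible by the prime-to-$p$ levels of $f$ and $g_d$. By Cor.~\ref{primitive}, $\theta^{1-l}y_d$ is overconvergent on the ordinary component of $X_\mu(Np^r)$ containing $\infty$. The characters of $x$ and $y$ at $p$ are inverse to one another, so
\[ h=x\cdot\theta^{1-l}y_d \]
descends to $X_\mu(N)$.

Let $s\in\cS^\alpha$ have level $N$. The right side of Prop.~\ref{product}(2) defines a linear form $\Lambda$ on sections of $\HH_k\otimes\HH_l\otimes\Omega^1$ near the ordinary locus, at all levels. It transforms under $G$ by the same unramified character $\chi$ as $(\ ,\ )_p$.

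Let $\Omega$ be the average of $\tilde x\otimes\Psi_{\tilde y_d}$ over $\sN$, so that $\Lambda(\Omega)=\langle\tilde x,s\cdot\tilde y_d\rangle$. Our lifts commute with $K$. So does the formation of $\Psi$, by its uniqueness. Lemma~\ref{tensor} therefore shows that $K$ acts on $\Omega$ by $\chi$. In particular, $\Omega$ has level $K_0$ at $p$.

If $r$ is even, then $\Omega$ lives on $X_\mu(N)$, whose ordinary locus is connected. If $r$ is odd, it lives at Iwahori level, where the ordinary locus has two components. Write $\Omega=\Omega_\infty+\Omega_0$ accordingly. The element $\Pi=\tbt01{-p}0$ of $K$ exchanges the components, so $\Pi\Omega_\infty=\chi(\Pi)\Omega_0$. Since $\Lambda$ also transforms by $\chi$, we get $\Lambda(\Omega)=2\Lambda(\Omega_\infty)$.

In both cases $\Lambda(\Omega)$ is computed on the component of $\infty$, which is a copy of the ordinary locus of $X_\mu(N)$. Averaging over $\sN$ retains the integral powers of $q$. By Cor.~\ref{primitive}(2), the contraction of $\Omega$ on this component is thus a nonzero constant times $U_p^nh$. With \eqref{resalpha} this gives
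\begin{equation}\label{key}
(\Res_\alpha h,s)=c\,\langle\tilde x,s\cdot\tilde y_d\rangle=c\,[x,y]\,(\tilde v,\tilde v')_p\int\phi_f\cdot s_0\phi_{g,d}.
\end{equation}
Up to sign, $c$ is a product of powers of $2$, $p$, $d$, $\alpha$, $(l-2)!$ and the index of the level, with exponents $O(kr)$.

We have $(\tilde v,\tilde v')_p\ne0$ by Lemma~\ref{tensor}. As $s$ is arbitrary, \eqref{key} proves the formula. For the nonvanishing of $R_d$, average the section $s$ of Lemma~\ref{nonzero} down to level $N$. \qed

\begin{proof}[Proof of Cor.~\ref{criterion}]
Identify $D_f$ with $D_{f'}$ as representations of $W$. The cup product matches $f$ and $g$ with parameter $1$, and the annihilator of $g$ is the line spanned by $f'$. By Lemma~\ref{determines} and Thm.~\ref{formula}, $V_f\isom V_{f'}$ if and only if $\Res_1(f\cdot\theta^{1-k}g_d)=0$ for all $d$.

The products are overconvergent cusp forms of weight $2$. Their components in the generalised $1$-eigenspace of $U_p$ are classical \cite{Col2}, and are $p$-new by the Weil bounds. The residue map is injective on $p$-new forms, and the corollary follows.
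\end{proof}

\section{Reference forms}

From now on $l=2$. Call a quantity \emph{small} if it is bounded by a fixed polynomial in $N_f$ and $k$. An algebraic number is small if its degree and logarithmic height are. A $p$-adic object is \emph{moderate} if the logarithm of its norm is bounded above by a small number. Note that $p^r$ is small.

We use the standard polynomial-time algorithms for linear algebra, number fields and modular symbols. Modular forms of small level and weight can be computed at all cusps, as polynomials in Eisenstein series of weight one \cite{Kh}. By Riemann--Roch, poles of small order suffice to represent all de Rham classes. Linear algebra therefore yields small bases of the planes $D_f$, their representatives and their cup products. It also carries out the algorithm of \cite{LW} in polynomial time.

We describe the action of $W$ as follows. We give a Galois number field $L$ of small degree such that the action of $w$ depends only on $w|_L$ and $\deg w$. We then list the matrices for $\deg w\in\{0,-1\}$.

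\begin{prop}\label{reference}
After replacing $f$ by a suitable $p$-primitive twist, one can find in polynomial time a matched newform $g$ of weight $2$ and small level, and a small basis $g,g^\sharp$ of $D_g$. The matrices of the generators of $W$ in this basis, and their inverses, are moderate. They can be computed modulo $p^m$ in polynomial time.
\end{prop}

\begin{proof}
Suppose first that $D_f$ is induced from a quadratic extension $F$ of $\Q_p$. This always holds for odd $p$. Choose an imaginary quadratic field $\cK=\Q(\sqrt D)$ of small discriminant with $\cK_p=F$, and a small prime $\ell\ge5$ other than $p$.

The units of $\cK$ inject modulo $\ell$. So any character of $(\OO_F/p^r)^\times$ comes from a Hecke character $\psi$ of type $(1,0)$ and conductor dividing $\ell p^r$. One of the resulting theta series $g$ is matched with $f$. The number of candidates is small, and comparing types by the algorithm of \cite{LW} finds $g$ and $\alpha$.

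Let $X=X_\mu(N_g)$, let $J$ be the quotient of its Jacobian attached to $g$, and let $L$ be the ray class field of $\cK$ modulo $\ell p^r$. There is an elliptic curve $A/L$ with $A(\C)\isom\C/\OO_\cK$ and Hecke character $\psi\circ N_{L/\cK}$ \cite[II.1.4]{dS}. It has good reduction above $p$, and $J$ is isogenous over $L$ to a power of $A$.

Up to isogeny, $\sqrt D$ acts on $J$ through the twisting correspondence \cite{Shimura}. Its matrices on modular symbols and on $D_g$ are therefore small and computable. We take $g^\sharp$ on its second eigenline. We also choose a small $\cK$-linear map $H_1(J,\Q)\to\cK$ which carries $H_1(X,\Z)$ into $\OO_\cK$. It defines a morphism $\beta\colon X\to A$ over $L$, with $\beta(\infty)=0$ and $\log\deg\beta$ small. For a general choice, the pullback of a differential on $A$ involves every Galois conjugate of $g$.

Normalise this differential $\omega_A$ so that $\beta^*\omega_A=\sum b_iq^i$ has leading coefficient $1$. We claim that the $b_i$ up to the Sturm bound, and the Weierstrass invariants of $(A,\omega_A)$, are small elements of $L$. Let $\|\omega_A\|_v$ be the N\'eron norm at finite places and the $L^2$ norm at infinite places.

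The curve $X$ has a smooth model over $\Z$ containing $\infty$. So $|b_i|_v\le\|\omega_A\|_v$ at finite $v$, by the N\'eron mapping property. At infinite $v$ the same bound holds up to a factor with small logarithm, because pullback multiplies the square of the $L^2$ norm by $\deg\beta$. The normalised sum of the $\log\|\omega_A\|_v$ is minus the Faltings height, which is bounded above. Since some $b_i$ equals $1$, this bounds the heights of the $b_i$ and the sum of the $|\log\|\omega_A\|_v|$. As $j(A)$ is small, the claim follows.

These numbers can be approximated from the periods of $X$, and so can be found exactly in polynomial time \cite{KLL}. Now consider the composite
\[ P_\beta\colon H^1_\dR(A)\otimes\C_p\xrightarrow{\ \beta^*\ }H^1_\dR(X)\otimes\C_p\longrightarrow D_g. \]
It is an isomorphism, diagonal in the eigenbases of $\sqrt D$. One entry is the coefficient of $g$ in $\beta^*\omega_A$. By adjunction, the other is determined by $\beta_*\bar g$. To find this, write $\bar g$ as a combination of the forms $T_i\beta^*\omega_A$, for Hecke operators $T_i$. Each $\beta_*T_i\beta^*$ is an element of $\OO_\cK$ which can be read off from homology.

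Thus $P_\beta$ is small and computable, and so is its analogue for each conjugate $\beta^w\colon X\to A^w$. By functoriality, $w$ acts on $D_g$ as
\[ P_{\beta^w}\circ w_A\circ P_\beta^{-1}, \]
where $w_A\colon H^1_\dR(A)\to H^1_\dR(A^w)$ comes from the identity or the Frobenius of the reduction, through the comparison of Berthelot and Ogus. We compute Frobenius on an unramified lift by \cite{Ked,DV}. We then transport it to $A$ and $A^w$ by solving the Gauss--Manin equation. The ramification index is small, so the transport is moderate and needs polynomially many terms \cite{DwR}.

Now suppose that $D_f$ is not induced. Then $p=2$, and there are only finitely many possibilities up to twist \cite{Weil}. For each of them, fix once and for all a $2$-primitive newform $g$ of weight $2$ realising it \cite{Wei}, and a semistable model of its modular curve. A twist of $f$ is matched with one of these forms.

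The plane $D_g$ is pure of weight one. So it embeds equivariantly in the Monsky--Washnitzer cohomology of a smooth, Galois-stable, dense affine subset of the special fibre. There the generators of $W$ act through morphisms of a fixed curve over a finite field. Their matrices are computed in time polynomial in $m$ by Kedlaya's method for general curves (see \cite{BEJ}). Indeed, Newton iteration lifts the morphisms, and identifies the dagger algebra with that of a good lift, using poles of order $O(m)$. Reduction to a basis then loses $O(\log m)$ digits.
\end{proof}

\section{Estimates}

Let $f$ and $g$ be as in Prop.~\ref{reference}. We measure horizontal sections using the crystalline lattices at the supersingular points.

\subsection{Computing the residues}

\begin{lemma}\label{upper}
Let $x\in D_f$, $y\in D_g$ and $d$ be small. Then $\Res_\alpha(x\cdot\theta^{-1}y_d)$ is moderate, and can be computed modulo $p^m$ in polynomial time. The same holds for $\bar f$ and $\bar g$.
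\end{lemma}

\begin{proof}
We first find an explicit radius of overconvergence. Let $\mathsf v$ be the valuation of the Hasse invariant. For $\delta\le p^{-r}$, let $X(\delta)\subset X_\mu(Np^r)$ be the locus where $\mathsf v<\delta$ and $\mu_{p^r}$ is the canonical subgroup. It is a connected wide open space \cite{Col1}.

Frobenius is a finite map $X(\delta/p)\to X(\delta)$, so it induces an injection on $H^1_\dR$. Hence the Euler characteristics satisfy $\chi(X(p^{-r}))\ge\chi(X(p^{-a}))$ for $a\geq r$. For large $a$, Mayer--Vietoris shows that their difference is the Euler characteristic of the region $0<\mathsf v<p^{-r}$. Each component of this region has at least two ends. So it has $\chi\le0$, with equality only for an annulus. All the components are therefore annuli. Each has degree at most $p^r$ over its image in $X_\mu(N)$, and so has width at least $p^{-2r}$.

By the $q$-expansion principle at all cusps, $x$ and $y_d$ are moderate on the locus of good reduction. The primitive $\theta^{-1}y_d$ is moderate on the ordinary part of that locus in $X(\delta)$, since its exponents are prime to $p$. On one of the annuli write $y_d=\sum_{i\ne0}c_it^i\,dt/t$, with $|t|\to1$ at the ordinary end.

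In the primitive, the terms with $i\ge0$ are bounded by their size at that end. For $i<0$, on the outer half of the annulus, we gain a factor $p^{-|i|/(2p^{2r})}$ and lose at most a factor $|i|$. So the primitive is moderate there. It follows that
\[ h=\Delta^a\,(U_p+\alpha)(x\cdot\theta^{-1}y_d) \]
is holomorphic and moderate on the locus $\mathsf v\le p^{-r}/2$ in $X_\mu(N)$, for a suitable small $a$. Horizontal sections have logarithmic growth \cite{DwR}, so they are moderate on any circle where $1/\mathsf v$ is small. This proves the first claim.

Let $\cE$ be the Eisenstein series $E_{p-1}$ if $p\ge5$, and $E_4$ otherwise. Truncating the Katz expansion of $h$ \cite[\S2]{Katz}, \cite{Vonk} gives classical forms $h_i$ with
\[ |h-h_i/\cE^i|\le p^{c-\kappa i} \]
on the ordinary locus, where $c$ and $1/\kappa$ are small and explicit. By Sturm's bound, such an $h_i$ is found by linear algebra from polynomially many coefficients of $h$. The three circles theorem gives a bound of the same shape on a circle with $1/\mathsf v$ small.

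It thus suffices to compute the residues of $h_i/(\Delta^a\cE^i)$, for an $i$ which is $m$ times a small number. These are obtained from polynomially many terms of the expansions of $h_i$, $\cE$, $\Delta$ and the horizontal sections in a parameter on each supersingular disc.
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{lower}
There are a small $d$ and a $y\in\{g,g^\sharp\}$ such that $\Res_\alpha(f\cdot\theta^{-1}y_d)$ has norm at least $p^{-c}$, with $c$ small.
\end{lemma}

\begin{proof}
We first make Lemma~\ref{nonzero} quantitative. As $g$ has weight $2$, the representation $\sigma_g$ has finite image. Give it an invariant norm. This gives norms on $\sigma_{\bar f}$, $\sigma_f$ and $\sigma_{\bar g}$, which are twists of $\sigma_g$ and its dual. Scale $\phi_f,\phi_g,\phi_{\bar f},\phi_{\bar g}$ to have supremum norm $1$, and choose $z,z'$ where $\phi_f,\phi_g$ attain this norm.

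The homomorphisms between two supersingular curves form a lattice with a basis of degrees $O(p^2)$. So each class in this lattice modulo $p^{r+1}N_fN_g$ contains an isogeny of small degree. Hence every element of the projective image $\Gamma$ of $\sigma_g$ is represented in \eqref{move} by a $b$ which leads to a small $d$.

The order of $\Gamma$ is small. By Schur orthogonality, the vectors $b\phi_g(z')$ generate a lattice containing $|\Gamma|$ times the unit ball. The projector onto $\cS^\alpha$ at small level is moderate, by \eqref{frob}. So there are a small $d$ and an $s\in\cS^\alpha$ of small level and norm at most $1$ such that
\[ I=\int\phi_f\cdot s_0\phi_{g,d} \]
has moderate inverse. In the same way we obtain $d',s',I'$ for $\bar f$ and $\bar g$, which are matched with parameter $p^j/\alpha$.

Let $M$ be the matrix of $(x,y)\mapsto\langle\tilde x,s\cdot\tilde y_d\rangle$ in our small bases. Let $M'$ be the analogous matrix for $\bar f$ and $\bar g$. Both are moderate, by \eqref{key} and Lemma~\ref{upper}. Let $C_f$ and $C_g$ be the cup product matrices on $D_f\times D_{\bar f}$ and $D_{\bar g}\times D_g$, formed with the lifts $\tilde x$. They are small and invertible. Put $J_f=\int\phi_f\phi_{\bar f}$ and $J_g=\int\phi_{\bar g}\phi_g$, which are nonzero and moderate. The proof of Thm.~\ref{factor} gives
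\[ M=\frac{I}{J_f}\,C_fT. \]

Contraction with $s'$ defines, as in \S\ref{mult}, a map from the supercuspidal part of $H_k$ to that of $H_2$. Integration by parts in Prop.~\ref{product}(2) shows that it is adjoint, up to sign, to multiplication by $s'$. On $H^1_\dR(\cM)$ it acts through $\alpha^{-\mathsf h}$, since the pairing on $\Sym^j\HH$ at height $\mathsf h$ is $p^{-j\mathsf h}$ times that on $\Sym^j\DD$. It therefore induces $T^{-1}$, and
\[ {}^tM'=\pm\frac{I'}{J_g}\,C_gT^{-1}. \]
Combining the two identities, we find that
\[ M^{-1}=\pm\frac{J_fJ_g}{II'}\,C_g^{-1}\,{}^tM'\,C_f^{-1} \]
is moderate. So each row of $M$ has norm at least $p^{-c}$ with $c$ small. Apply \eqref{key} to the row of $f$.
\end{proof}

\section{The algorithm}

The input is a newform $f$, given by its coefficients up to the Sturm bound, a prime $\lambda\mid p$ with $\pi_{f,p}$ supercuspidal, and a precision $m$.

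\newcounter{algstep}
\begin{list}{Step \arabic{algstep}:}{\usecounter{algstep}}
\item Compute the type of $f$ as in \cite{LW}. Replace $f$ by the twist given by Prop.~\ref{reference}, and find the reference form $g$ and the parameter $\alpha$.
\item Compute the representative $g^\sharp(q)$ of Definition~\ref{reps}, and the action of $W$ in the basis $g,g^\sharp$.
\item\label{search} For increasing $c$, and all $d\le c$ prime to $N_fN_g$, compute modulo $p^c$ the vectors
\[ \Res_\alpha(f\cdot\theta^{-1}g_d)\qquad\text{and}\qquad\Res_\alpha(f\cdot\theta^{-1}g^\sharp_d). \]
Stop when some coordinate of one of them is nonzero.
\item Compute this coordinate of the two vectors modulo $p^{c+m}$, and call the results $u$ and $u^\sharp$.
\item Output $D_f=\Hom(D_g,\C_p)$, where $W$ acts on $\C_p$ by the unramified character sending geometric Frobenius to $p^{k-1}/\alpha$. The Hodge line is spanned by the linear form
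\[ g\mapsto u,\qquad g^\sharp\mapsto u^\sharp. \]
Undo the twist of Step 1, which multiplies the action of $W$ by a character and leaves the line unchanged.
\end{list}

By Thm.~\ref{formula}, the linear form in the last step is a nonzero multiple of $[f,\,\cdot\,]$, so the output is correct. By Lemma~\ref{lower}, Step~\ref{search} stops at a small $c$. Each step takes polynomial time, by Prop.~\ref{reference} and Lemma~\ref{upper}. This proves Thm.~\ref{algorithm}.

\section{Examples}

\begin{example}
Let $p=3$, and let $f=g=\eta(3z)^8$ be the newform of weight $4$ and level $9$. Its type is unramified, so it is matched with itself for both $\alpha=1$ and $\alpha=-1$. Put $h_d=f\cdot\theta^{-3}f_d$. For $d\equiv2\pmod3$, the $i$th coefficient of $U_3^2h_d$ is congruent modulo $3$ to
\[ -\sum_{\substack{a+db=9i\\ a\equiv b\equiv1\ (3)}}\sigma_1(a)\sigma_1(b), \]
which can be evaluated by hand.

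For $d=5$ we find $U_3^2h_5\equiv-(q-q^2-q^3+\cdots)$. This is minus the reduction of the newform of level $15$, which has $a_3=-1$. So $\Res_{-1}h_5\ne0$, and $[f,f]\ne0$ for the parameter $-1$. This says that $V_f$ is not induced from the unramified quadratic extension of $\Q_3$, although $D_f$ is. It agrees with the fact that $f$ has complex multiplication by $\Q(\sqrt{-3})$.

For the parameter $1$ we have $[f,f]=0$. Take $d=14$. The ordinary cusp forms of weight $2$ and level $42$ with $U_3\equiv1$ are spanned by a $3$-stabilisation of the newform of level $14$, and by two copies of the newform of level $21$, which has $a_3=1$. Cor.~\ref{criterion} predicts that the last two do not occur in $h_{14}$. Indeed
\[ (U_3+1)U_3^2h_{14}\equiv q-q^2+q^3+q^4+O(q^6)\pmod3, \]
which is the reduction of the form of level $14$.
\end{example}

\begin{example}
Let $p=2$, let $f$ be the newform of weight $4$ and level $8$, and let $g$ be the newform of weight $2$ and level $24$. The last example of \cite{LW} shows that their local components are exceptional and differ by the unramified quadratic character. So $f$ and $g$ are matched with parameter $\alpha=-2$. Thm.~\ref{formula} identifies the Hodge line of $f$ with an explicit line in the de Rham cohomology of the elliptic curve of conductor $24$. It consists of the classes $y$ for which $(U_2-2)(f\cdot\theta^{-1}y_d)$ has zero supersingular residues for every $d$ prime to $6$.
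\end{example}

\end{document}
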